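\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[K\"othe duality of abstract Lorentz spaces]{A short proof of K\"othe duality\\ for abstract Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a fully symmetric Banach function space and $w$ a decreasing weight. Kami\'nska and Raynaud gave three formulas for the norm in the K\"othe dual of the generalized Lorentz space $\Lambda_{E,w}$: an infimum over submajorizing functions, an infimum over weights submajorized by $w$, and an expression involving Halperin's level function. We derive all three directly from the minimality of one concave majorant. The proof uses no averaging over level intervals, no convergence theorem for level functions and no second duals. It also shows that the classes $P_{E,w}$ and $Q_{E,w}$ coincide isometrically whether or not $E$ has the Fatou property.
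\end{abstract}

\bigskip

Let $w$ be a positive decreasing function on $I=(0,a)$, $0<a\le\infty$, whose primitive $W(t)=\int_0^tw$ is finite on $I$, and let $E$ be a fully symmetric Banach function space on $J=W(I)$. The generalized Lorentz space $\Lambda_{E,w}$ and the class $M_{E,w}$ are defined by the finiteness of
\[
\|f\|_{\Lambda_{E,w}}=\|f^*\circ W^{-1}\|_E
\qquad\text{and}\qquad
\|f\|_{M_{E,w}}=\|(f^*/w)\circ W^{-1}\|_E
\]
respectively. For $E=L_p$ one obtains the classical Lorentz space, whose dual was found by Halperin \cite{Ha} by means of the level function $f^0$. The case of an Orlicz space $E$ was treated in \cite{KR14,KLR}. For general $E$, the main theorem of Kami\'nska and Raynaud \cite{KR} states that
\begin{equation}\label{main}
\begin{split}
\|f\|_{(\Lambda_{E,w})'}&=\inf\{\|g\|_{M_{E',w}}: f\prec g\}\\
&=\inf\{\|f\|_{M_{E',v}}: v\prec w,\ v>0,\ v\downarrow\}=\|f^0\|_{M_{E',w}}.
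\end{split}
\end{equation}
The two infima are the gauges of the classes called $Q_{E',w}$ and $P_{E',w}$.

The proof in \cite{KR} is indirect. It computes the dual of $M_{E,w}$, studies $Q_{E,w}$ through Halperin's theorems on level intervals, obtains its Fatou property from Helly's selection theorem, and identifies $(\Lambda_{E,w})''$. A further passage to second duals then gives the formula with weights. As is pointed out there, the level function formula also follows from Sinnamon's theorem on down norms \cite{S01}, combined with \cite{FLM}. That route rests on averaging over level intervals and on monotone approximation of level functions, and the two infima still have to be dealt with.

The purpose of this note is to prove \eqref{main} directly. Put $F(t)=\int_0^tf^*$, let $\Psi$ be the least concave majorant of $F\circ W^{-1}$, and let $\psi=\Psi'$. We show that each member of \eqref{main} equals $\|\psi\|_{E'}$.

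In section \ref{sec:QP} we treat the two infima together. Every competitor in either of them produces a concave majorant of $F\circ W^{-1}$, which gives the lower bound. The bound is attained by the function with primitive $\Psi\circ W$ and by the weight with primitive $\Psi^{-1}\circ F$.

In section \ref{sec:dual} we compute the dual norm. The supremum which defines it is superadditive in the majorant imposed on the test function. Its restriction to indicators of intervals is therefore one more concave majorant of $F\circ W^{-1}$, and no extremal test function has to be found. This completes the proof of \eqref{main}. In section \ref{sec:appl} we deduce the other duality and normability results of \cite{KR}, and an identity for Orlicz modulars.

The objects used here are known. The description of the level function by a concave majorant goes back to Lorentz \cite{Lo} and Sinnamon \cite{S94}. Its agreement with Halperin's definition is explained in \cite{FLM}, and we reprove it in the Appendix, the only place where level intervals occur. The minimizing weight is the inverse level function of \cite[Remark 4.4]{KLR}, written in closed form. The supremum $N$ of section \ref{sec:dual} is the one in Sinnamon's functional description of the level function \cite{S03} (see also \cite{SS}), and its values on indicators form a $K$-functional of the kind studied in \cite{MS}. Our contribution is the shorter argument, in particular the proofs of Lemma \ref{lem:weight} and Theorem \ref{th:dual}, and the removal of the Fatou hypothesis from \cite[Corollary 7.7]{KR}.

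\section{Preliminaries}

The words increasing and decreasing are meant in the wide sense. Integrals are taken with respect to the Lebesgue measure $m$, and may be infinite. We write $f^*$ for the decreasing rearrangement of $|f|$, and $f\prec g$ when $\int_0^tf^*\le\int_0^tg^*$ for all $t$. The proof of \eqref{main} relies on the following two classical results.

\begin{fact}\label{fact}
Let all functions be measurable on an interval with left endpoint $0$.
\begin{itemize}
\item[(i)] \cite[Ch.~2, Theorems 2.2 and 2.7]{BS} $\int f^*g^*=\sup\{\int|f\tilde g|:\tilde g^*=g^*\}$. In particular $\int_0^sf^*=\sup\{\int_A|f|:m(A)\le s\}$.
\item[(ii)] \cite[Ch.~2, Proposition 3.6]{BS} If $u_1,u_2\ge0$ and $\int_0^su_1\le\int_0^su_2$ for all $s$, then $\int u_1k\le\int u_2k$ for every decreasing $k\ge0$.
\end{itemize}
\end{fact}

A \emph{weight} is a positive decreasing function $v$ on $I$ with finite primitive $V(t)=\int_0^tv$. We fix a weight $w$ and set $b=W(a)\le\infty$, $J=(0,b)$. The cone of non-negative decreasing functions on $J$ is denoted by $\D$.

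Throughout, $E\ne\{0\}$ is a Banach function space on $J$ which is \emph{fully symmetric}: if $h\in E$ and $k\prec h$, then $k\in E$ and $\|k\|_E\le\|h\|_E$. Such a space lies between $L_1\cap L_\infty$ and $L_1+L_\infty$ \cite[Ch.~II, Theorem 4.1]{KPS}. Every norm or gauge is given the value $\infty$ outside its domain, and in particular on the constant function $\infty$. If the gauge of a class $X$ depends only on $g^*$, then by Fact \ref{fact}(i) its K\"othe dual norm is
\begin{equation}\label{kothe}
\|f\|_{X'}:=\sup_{\|g\|_X\le1}\int|fg|=\sup_{\|g\|_X\le1}\int f^*g^*.
\end{equation}
Together with Fact \ref{fact}(ii), this shows that $E'$ is fully symmetric.

For a weight $v\prec w$, that is $V\le W$, and a measurable $g$ on $I$, set $T_vg=(g^*/v)\circ V^{-1}$ on $V(I)$, and $T_vg=0$ on the rest of $J$. The substitution $s=V(t)$ gives
\begin{equation}\label{subst}
\int_0^{V(t)}T_vg=\int_0^tg^*,\qquad t\in I.
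\end{equation}

\begin{definition}
The classes $\Lambda_{E,w}$, $M_{E,v}$, $Q_{E,w}$, $P_{E,w}$ consist of the measurable functions on $I$ for which the corresponding gauge is finite:
\begin{align*}
\|f\|_{\Lambda_{E,w}}&=\|f^*\circ W^{-1}\|_E, &
\|f\|_{Q_{E,w}}&=\inf\{\|g\|_{M_{E,w}}:f\prec g\},\\
\|f\|_{M_{E,v}}&=\|T_vf\|_E, &
\|f\|_{P_{E,w}}&=\inf\{\|f\|_{M_{E,v}}:v\text{ a weight},\ v\prec w\}.
\end{align*}
\end{definition}

In \cite{KR} the first two gauges are defined by rearranging $f^*$ and $f^*/v$ with respect to $w\,dm$ and $v\,dm$. The definitions agree, because $W$ and $V$ carry these measures to $m$.

\section{Spaces $Q_{E,w}$ and $P_{E,w}$}\label{sec:QP}

\subsection{The concave majorant}
Fix a measurable function $f$ on $I$ and put
\[
F(t)=\int_0^tf^*,\qquad u=T_wf,\qquad U(s)=\int_0^su=F(W^{-1}(s)).
\]
Let $t_0=m\{f\ne0\}$ and $s_0=W(t_0)$. When $U$ is finite, it is continuous, strictly increasing on $(0,s_0)$ and constant on $[s_0,b)$. Let $\Psi$ be the least concave majorant of $U$ on $J$, with $\Psi\equiv\infty$ if there is no finite one.

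\begin{lemma}\label{lem:Psi}
Assume that $\Psi<\infty$.
\begin{itemize}
\item[(i)] $\Psi$ is increasing and $\Psi(0):=\Psi(0+)=0$.
\item[(ii)] $\Psi$ is affine near every point $s$ at which $U(s)<\Psi(s)$.
\item[(iii)] $\Psi$ is strictly increasing on $(0,s_0)$ and maps this interval onto $U((0,s_0))$. On $[s_0,b)$ we have $\Psi=U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\Psi(s)>\Psi(r)$ with $s<r$, then $\Psi$ decreases beyond $r$. The constant $\Psi(r)$ then majorizes $U$, contrary to minimality. Next, $\Psi(s)/s$ is decreasing, so $s\mapsto U(\delta)+s\Psi(\delta)/\delta$ majorizes $U$ for each $\delta\in J$. Hence $\Psi(0+)\le U(\delta)$, which tends to $0$ with $\delta$.

(ii) Choose $p<s<q$ with $U(q)<\Psi(p)$. Replacing $\Psi$ on $[p,q]$ by its chord gives a concave majorant of $U$ not exceeding $\Psi$, so it changes nothing.

(iii) If $\Psi$ were not strictly increasing on $(0,s_0)$, there would be a least $c\in[0,s_0)$ such that $\Psi$ is constant on $[c,b)$. By (i) and (ii), $U(c)=\Psi(c)$. Then $U$ too would be constant on $[c,b)$, which is false. The rest follows from $U\le\Psi\le\sup U$.
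\end{proof}

Thus $\Psi(s)=\int_0^s\psi$ with $\psi\in\D$. If $\Psi\equiv\infty$ we put $\psi\equiv\infty$. The \emph{level function} of $f$ is
\begin{equation}\label{level}
f^0=(\psi\circ W)\,w.
\end{equation}
It is checked in the Appendix that this is Halperin's level function of $f^*$.

\subsection{The two infima}
The first lemma bounds both infima from below, and the second provides the minimizing weight.

\begin{lemma}\label{lem:lower}
If $f\prec g$ and $v\prec w$ is a weight, then $\psi\prec T_vg$.
\end{lemma}

\begin{proof}
By \eqref{subst} and Fact \ref{fact}(i), for $t\in I$,
\[
U(W(t))\le\int_0^tg^*=\int_0^{V(t)}T_vg\le\int_0^{W(t)}(T_vg)^*.
\]
So the concave function $s\mapsto\int_0^s(T_vg)^*$ majorizes $U$, and hence $\Psi$.
\end{proof}

\begin{lemma}\label{lem:weight}
If $\Psi<\infty$, there is a weight $v\prec w$ such that $T_vf=\psi$ a.e.
\end{lemma}

\begin{proof}
Set $V=\Psi^{-1}\circ F$ on $(0,t_0)$ and $V=W$ on $[t_0,a)$. By Lemma \ref{lem:Psi}(iii), $V$ is an increasing homeomorphism of $I$ onto $J$ with $F=\Psi\circ V$. Since $F\le\Psi\circ W$, we have $V\le W$.

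We claim that near each $t\in I$ the graph of $V$ lies on or below a line through $(t,V(t))$. If $V(t)=W(t)$, take a supporting line of the concave function $W$. If $V(t)<W(t)$, then $t<t_0$ and
\[
U(V(t))<U(W(t))=F(t)=\Psi(V(t)).
\]
Hence $\Psi$ is affine near $V(t)$, with positive slope. As $F$ is concave, $V=\Psi^{-1}\circ F$ is concave near $t$, and the claim follows.

Consequently $V$ is concave. Indeed, if it went below one of its chords $\ell$, the claim would fail at the first point where $V-\ell$ attains its minimum between the ends of that chord. Therefore $V$ is the primitive of a weight $v\prec w$. By \eqref{subst}, $\int_0^{V(t)}T_vf=F(t)=\int_0^{V(t)}\psi$ for all $t\in I$, so $T_vf=\psi$ a.e.
\end{proof}

\begin{theorem}\label{th:QP}
For every measurable $f$ on $I$,
\[
\|f\|_{Q_{E,w}}=\|f\|_{P_{E,w}}=\|f^0\|_{M_{E,w}}=\|\psi\|_E.
\]
When this number is finite, both infima are attained, at a function and a weight which do not depend on $E$.
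\end{theorem}

\begin{proof}
By Lemma \ref{lem:lower} and full symmetry, both infima are at least $\|\psi\|_E$. If $\Psi\equiv\infty$, all four quantities are therefore infinite. Otherwise $f^0$ is decreasing, $T_wf^0=\psi$, and $f\prec f^0$ because $\int_0^tf^0=\Psi(W(t))\ge F(t)$. So $g=f^0$ gives the value $\|\psi\|_E$ in the first infimum. The weight of Lemma \ref{lem:weight} gives the same value in the second.
\end{proof}

\section{K\"othe duality of $\Lambda_{E,w}$}\label{sec:dual}

\begin{theorem}\label{th:dual}
For every measurable $f$ on $I$ we have $\|f\|_{(\Lambda_{E,w})'}=\|\psi\|_{E'}$. Consequently \eqref{main} holds, and $(\Lambda_{E,w})'=Q_{E',w}=P_{E',w}$ with equal norms.
\end{theorem}

\begin{proof}
Substituting $k=g^*\circ W^{-1}$ in \eqref{kothe} we get
\[
\rho:=\|f\|_{(\Lambda_{E,w})'}=\sup\Big\{\int_Juk:\ k\in\D,\ \|k\|_E\le1\Big\}.
\]
Since $U\le\Psi$, Fact \ref{fact}(ii) gives $\int uk\le\int\psi k$ for $k\in\D$. Hence $\rho\le\|\psi\|_{E'}$.

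For the converse assume that $\rho<\infty$, and define for $h\in\D\cap E$
\[
N(h)=\sup\Big\{\int_Juk:\ k\in\D,\ k\prec h\Big\}.
\]
By full symmetry, $N(h)\le\rho\|h\|_E$. On $\D$ the relation $\prec$ is just the pointwise order of primitives, so such relations may be added and multiplied by positive constants. It follows that $N$ is positively homogeneous, increasing for $\prec$, and superadditive:
\[
N(h_1)+N(h_2)\le N(h_1+h_2).
\]
Now, for $p,q\in J$ and $0<\theta<1$,
\[
\theta\chi_{(0,p)}+(1-\theta)\chi_{(0,q)}\prec\chi_{(0,\,\theta p+(1-\theta)q)},
\]
because the left side is bounded by $1$ and both sides have the same integral. Therefore $s\mapsto N(\chi_{(0,s)})$ is concave. It majorizes $U$, as we see by taking $k=\chi_{(0,s)}$. Hence $\Psi(s)\le N(\chi_{(0,s)})<\infty$.

For a finite sum $h=\sum_ic_i\chi_{(0,s_i)}$ with $c_i>0$ and $s_i\in J$, we obtain
\[
\int_J\psi h=\sum_ic_i\Psi(s_i)\le\sum_ic_iN(\chi_{(0,s_i)})\le N(h)\le\rho\|h\|_E.
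\]
Every $h\in\D\cap E$ is a.e.\ the increasing limit of such sums, whose norms are at most $\|h\|_E$. By monotone convergence $\int\psi h\le\rho\|h\|_E$, and so $\|\psi\|_{E'}\le\rho$ by \eqref{kothe}.

The remaining assertions follow from Theorem \ref{th:QP} applied to $E'$.
\end{proof}

\section{Applications}\label{sec:appl}

Nothing in this section is needed for \eqref{main}. We first recover the duality in the other direction \cite[Theorems 5.1, 6.2(iv) and Proposition 7.4]{KR}.

\begin{corollary}
$(M_{E,w})'=(Q_{E,w})'=(P_{E,w})'=\Lambda_{E',w}$ with equal norms.
\end{corollary}

\begin{proof}
Given $g$, let $k=g^*\circ W^{-1}$. For every $f\in Q_{E,w}$,
\[
\int_I|fg|\le\int_Juk\le\int_J\psi k\le\|f\|_{Q_{E,w}}\|k\|_{E'}.
\]
Conversely, for $h\in\D\cap E$ the decreasing function $f=(h\circ W)w$ satisfies $\|f\|_{M_{E,w}}=\|h\|_E$ and $\int_Ifg^*=\int_Jhk$. By \eqref{kothe}, and since $\|\cdot\|_{Q_{E,w}}\le\|\cdot\|_{M_{E,w}}$,
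\[
\|k\|_{E'}\le\|g\|_{(M_{E,w})'}\le\|g\|_{(Q_{E,w})'}\le\|k\|_{E'}.
\]
Finally $\|k\|_{E'}=\|g\|_{\Lambda_{E',w}}$, and $P_{E,w}=Q_{E,w}$ isometrically.
\end{proof}

The next statement corresponds to \cite[Theorem 6.2, Propositions 6.12 and 4.5]{KR}.

\begin{corollary}\hfill
\begin{itemize}
\item[(i)] $Q_{E,w}$ is the smallest fully symmetric Banach function space containing $M_{E,w}$. It has the Fatou property if $E$ does.
\item[(ii)] If $W(t)\le Ctw(t)$ on $I$, then $\|f\|_{Q_{E,w}}\le\|f\|_{M_{E,w}}\le C\|f\|_{Q_{E,w}}$. In particular $M_{E,w}$ is then a normable vector space.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $\sum\|f_n\|_{Q_{E,w}}<\infty$, and let $\psi_n$ be associated with $f_n$. The function $g=\sum f_n^0$ is decreasing, $T_wg=\sum\psi_n\in E$, and $\sum|f_n|\prec g$. Thus
\[
\Big\|\sum|f_n|\Big\|_{Q_{E,w}}\le\Big\|\sum\psi_n\Big\|_E\le\sum\|f_n\|_{Q_{E,w}}.
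\]
This gives the triangle inequality and, when applied to tails of series, completeness. If $\|f\|_{Q_{E,w}}=0$, then $\Psi=0$ and so $f=0$. Each $\chi_{(0,t)}$, $t\in I$, belongs to $M_{E,w}$, since $T_w\chi_{(0,t)}\in L_1\cap L_\infty$. Full symmetry and minimality are immediate from the definition. If $E$ has the Fatou property, then $E=E''$ isometrically \cite[Ch.~1, Theorem 2.7]{BS}. So $Q_{E,w}=(\Lambda_{E',w})'$ is a K\"othe dual and has this property too.

(ii) Let $f\in Q_{E,w}$ and take $v$ from Lemma \ref{lem:weight}. From $tv(t)\le V(t)\le W(t)$ we get $v\le Cw$, where necessarily $C\ge1$. If $A\subset I$ and $m(W(A))\le s$, then $m(V(A))\le Cs$. Extending $\psi$ by zero, we have
\[
\int_{W(A)}u=\int_Af^*=\int_{V(A)}\psi\le\int_0^{Cs}\psi\le C\int_0^s\psi.
\]
Hence $u\prec C\psi$, which yields the second inequality. The first is obvious.
\end{proof}

Finally, let $\ph:[0,\infty)\to[0,\infty)$ be an Orlicz function, that is, a convex function vanishing only at $0$. Put $\mathrm M_v(g)=\int_I\ph(g^*/v)v$, and consider the modulars
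\[
\mathrm P(f)=\inf\{\mathrm M_v(f):v\text{ a weight},\ v\prec w\},\qquad
\mathrm Q(f)=\inf\{\mathrm M_w(g):f\prec g\}.
\]
Their equality is stated in \cite[Theorem 8.9]{KR} for $N$-functions, when $a<\infty$ or $W(\infty)=\infty$; see also \cite{KLR} and \cite[Section 3]{KT}. These restrictions are unnecessary.

\begin{corollary}
$\mathrm P(f)=\mathrm Q(f)=\mathrm M_w(f^0)$ for every Orlicz function $\ph$ and every measurable $f$.
\end{corollary}

\begin{proof}
We have $\mathrm M_v(g)=\int_J\ph(T_vg)$. By the Hardy--Littlewood--P\'olya inequality, $k\prec h$ implies $\int\ph(|k|)\le\int\ph(|h|)$. So the proof of Theorem \ref{th:QP} applies with $\int_J\ph(|\cdot|)$ in place of $\|\cdot\|_E$. When $\Psi\equiv\infty$, Lemma \ref{lem:lower} shows that no competitor $T_vg$ lies in $L_1+L_\infty$, and all three quantities are infinite.
\end{proof}

\section*{Appendix}

We verify that \eqref{level} agrees with Halperin's definition in the form used in \cite{KR}. That definition applies when $F<\infty$, and we state it in the variable $s=W(t)$. For $0\le p<q\le b$ let
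\[
R(p,q)=\limsup_{r\uparrow q}\frac{U(r)-U(p)}{r-p}.
\]
Call $(p,q)$ a \emph{level interval} if $R(p,q)>0$ and $R(p,s)\le R(p,q)$ for all $s\in(p,q)$. Halperin's function equals $R(p,q)\,w$ on $W^{-1}((p,q))$ for each maximal level interval $(p,q)$, and $f^*$ elsewhere. We must therefore show that $\psi=R(p,q)$ on each maximal level interval, and that $\psi=u$ a.e.\ outside these intervals.

If $\Psi\equiv\infty$, then $U$ has no affine majorant, so $R(0,b)=\infty$. Then $J$ is a level interval and both definitions give $\infty$. Assume now that $\Psi<\infty$.

\smallskip
a) \emph{On a level interval $(p,q)$, the function $\Psi$ is affine with positive slope.} Let $L$ be the affine function with $L(p)=\Psi(p)$ and slope $\lim_{r\uparrow q}(\Psi(r)-\Psi(p))/(r-p)$. By concavity, $L\le\Psi$ on $(p,q)$ and $L\ge\Psi$ elsewhere. For $s\in(p,q)$, using $U\le\Psi$ in the last step,
\[
U(s)\le U(p)+(s-p)R(p,q)=\limsup_{r\uparrow q}\Big(\frac{r-s}{r-p}\,U(p)+\frac{s-p}{r-p}\,U(r)\Big)\le L(s).
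\]
Thus $L$ majorizes $U$ on $J$, and $L=\Psi$ on $(p,q)$ by minimality. Since $R(p,q)>0$ we have $p<s_0$, so the slope is positive by Lemma \ref{lem:Psi}(iii).

\smallskip
b) \emph{A maximal open interval $(p,q)$ on which $\Psi$ is affine, with slope $\lambda>0$, is a level interval with $R(p,q)=\lambda$.} By Lemma \ref{lem:Psi}, $U(p)=\Psi(p)$, so $R(p,s)\le\lambda$ for $p<s\le q$. If $q<b$, then also $U(q)=\Psi(q)$, and $R(p,q)=\lambda$. Suppose that $q=b$ and $R(p,b)<\mu<\lambda$. Choose $r\in(p,b)$ with $R(p,s)\le\mu$ for all $s\ge r$. The line of slope $\mu$ through $(r,\Psi(r))$ lies above $\Psi$ to the left of $r$, and above $U$ to the right of $r$. It is thus a majorant of $U$ which is smaller than $\Psi$ on $(r,b)$, a contradiction.

\smallskip
By a) and b), the maximal level intervals are exactly the intervals in b), and $\psi=R(p,q)$ on each of them. Outside them $U=\Psi$ by Lemma \ref{lem:Psi}, and so $u=\psi$ a.e.\ there.\hfill\qed

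\end{document}
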